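\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GProj}{R\mbox{-}\mathrm{GProj}}
\newcommand{\GInj}{R\mbox{-}\mathrm{GInj}}
\newcommand{\LHF}{\mathbf{LH}\mathfrak{F}}

\begin{document}
\title{Group Algebras without Gorenstein Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that group algebras need not be virtually Gorenstein. The examples include Thompson's group $F$ over every nonzero commutative ring, and every finitely generated branch group over every field of characteristic zero. For these algebras, neither the Gorenstein projective modules nor the Gorenstein injective modules can be completed to a balanced pair. We also treat the product of an arbitrary group of type ${\rm FP}_\infty$ with a cyclic group of order $p$: in characteristic $p$, its group algebra is virtually Gorenstein exactly when it is left-Gorenstein.
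\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $R$ be a ring. An acyclic complex $T$ of projective $R$-modules is \emph{totally acyclic} if $\Hom_R(T,P)$ is acyclic for every projective module $P$. The cocycle modules of such complexes are the \emph{Gorenstein projective} modules; they form the class $\GProj$. The class $\GInj$ of \emph{Gorenstein injective} modules is defined dually; see \cite{EJ}. We consider the two orthogonal classes
\begin{align*}
\mathcal U&=\{M \mid \Ext^1_R(A,M)=0 \mbox{ for all } A\in \GProj\},\\
\mathcal V&=\{M \mid \Ext^1_R(M,B)=0 \mbox{ for all } B\in \GInj\}.
\end{align*}
The ring $R$ is \emph{virtually Gorenstein} if $\mathcal U=\mathcal V$. This notion is due to Beligiannis and Reiten for Artin algebras (\cite{BR}). It says that the projective and the injective versions of stable homological algebra have the same trivial modules. It holds when $R$ is \emph{left-Gorenstein}, that is, when the modules of finite projective dimension are the same as those of finite injective dimension (\cite{Bel}). Beligiannis and Krause found a finite dimensional algebra for which it fails (\cite{BK}).

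\vskip 5pt

A closely related condition is balance. Let $\mathcal X$ be a precovering class and $\mathcal Y$ a preenveloping class of modules, both closed under finite direct sums and direct summands. By \cite[Proposition 2.2]{Ch}, the pair $(\mathcal X,\mathcal Y)$ is a \emph{balanced pair} in the sense of Chen if and only if, for every complex $Z$,
\begin{equation}\label{eq:balance}
\begin{split}
&\Hom_R(X,Z) \mbox{ is acyclic for all } X\in\mathcal X\\
&\qquad\Longleftrightarrow\quad \Hom_R(Z,Y) \mbox{ is acyclic for all } Y\in \mathcal Y.
\end{split}
\end{equation}
Relative cohomology can then be computed by resolving either variable. The pair $(\GProj,\GInj)$ is balanced over a left-Gorenstein ring (\cite[Section 5]{Ch}). For recent work on balanced pairs over virtually Gorenstein rings, see \cite{EIW}.

\vskip 5pt

For group algebras the known results are positive, and they reach far beyond the left-Gorenstein case. Emmanouil and Talelli proved that acyclic complexes of projective or injective modules are totally acyclic for a large class of groups, built with Kropholler's hierarchical operation $\mathbf{LH}$ and Talelli's operation $\Phi$ (\cite{ET}). With the same operations, Emmanouil and Ren obtained a large class of groups with virtually Gorenstein group algebras (\cite{ER}). These results leave open the following problem: \emph{is the group algebra of every group over a field virtually Gorenstein?} We are not aware of an earlier counterexample. We answer the problem in the negative over every field.

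\vskip 5pt

One example is Thompson's group $F$. The others are covered by the next definition.

\begin{defn}\label{defn:branching}
Let $k$ be a commutative ring. A finitely generated group $\Gamma$ is \emph{branching over $k$} if it has a family of infinite subgroups $\Gamma_v$, indexed by the finite words $v$ in $\{0,1\}$, such that
\begin{enumerate}
\item[(B1)] $\Gamma_\emptyset=\Gamma$;
\item[(B2)] $\Gamma_{v0}$ and $\Gamma_{v1}$ lie in $\Gamma_v$ and generate their direct product;
\item[(B3)] the index of $\Gamma_{v0}\times\Gamma_{v1}$ in $\Gamma_v$ is finite and invertible in $k$.
\end{enumerate}
\end{defn}

Each $\Gamma_v$ is then finitely generated, and is itself branching over $k$.

\vskip 5pt

\noindent {\bf Theorem A.}\; \emph{Let $k$ be a nonzero commutative ring. Let $G$ be a group containing either Thompson's group $F$ or a group which is branching over $k$, and put $R=kG$. Then:}
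\begin{enumerate}
\item \emph{some non-projective Gorenstein projective $R$-module is the union of a countable chain of submodules of finite projective dimension;}
\item \emph{$\mathcal U\not\subseteq\mathcal V$ and $\mathcal V\not\subseteq\mathcal U$; in particular, $R$ is not virtually Gorenstein;}
\item \emph{there is no balanced pair of the form $(\GProj,\mathcal Y)$ or $(\mathcal X,\GInj)$.}
\end{enumerate}

\vskip 5pt

The proof needs an acyclic complex of projective modules which is bounded below and does not split. For $F$, a theorem of Brown and Geoghegan supplies one (\cite{BG}). A branching group need not even be finitely presented, and the main work is to construct such a complex for it. We do this in Section 3, by a recursion over the words $v$.

\vskip 5pt

The second theorem gives an exact answer for a natural family of groups. A group $H$ is \emph{of type ${\rm FP}_\infty$ over $k$} if the trivial $kH$-module has a resolution by finitely generated free modules.

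\vskip 5pt

\noindent {\bf Theorem B.}\; \emph{Let $k$ be a field of characteristic $p>0$, let $H$ be of type ${\rm FP}_\infty$ over $k$, and let $C$ be cyclic of order $p$. For $R=k[H\times C]$, the following are equivalent:}
\begin{enumerate}
\item \emph{$kH$ is left-Gorenstein;}
\item \emph{$R$ is left-Gorenstein;}
\item \emph{$R$ is virtually Gorenstein;}
\item \emph{$(\GProj,\GInj)$ is a balanced pair;}
\item \emph{$\mathcal V$ is closed under countable products.}
\end{enumerate}

\vskip 5pt

Theorem B is in the spirit of Kropholler's finiteness theorem for groups of type ${\rm FP}_\infty$ in his class $\LHF$ (\cite{Kr}; see also \cite{CK}). Here a condition on modules takes the place of the hierarchical decomposition.

\vskip 5pt

We spell out Theorem A for groups acting on trees. Let a group $\Gamma$ act faithfully on a locally finite rooted tree in which each vertex has at least two children, and assume that it is transitive on each level. The \emph{rigid stabilizer} ${\rm rist}(x)$ of a vertex $x$ consists of the elements which act trivially outside the subtree below $x$. One calls $\Gamma$ a \emph{branch group} if, for each level, the product of the rigid stabilizers of its vertices has finite index; see \cite{BGS}. The first Grigorchuk group is a finitely generated branch group; it is an amenable, residually finite $2$-group.

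\vskip 5pt

\noindent {\bf Corollary C.}\; \emph{Let $k$ be a field. The conclusions of Theorem A hold for $kG$ in each of the following cases:}
\begin{enumerate}
\item \emph{${\rm char}\, k=0$ and $G$ is a finitely generated branch group;}
\item \emph{${\rm char}\, k\neq 2$ and $G$ is the first Grigorchuk group;}
\item \emph{${\rm char}\, k=0$ and $G$ is infinite, finitely generated and abstractly commensurable with $G\times G$.}
\end{enumerate}

\begin{proof}
We check that $G$ is branching over $k$.

A branch group is infinite, and the rigid stabilizers on one level are conjugate. Hence they are all infinite. The product of ${\rm rist}(y)$ over the children $y$ of $x$ has finite index in ${\rm rist}(x)$. So any nonempty product of rigid stabilizers from one level has a subgroup of finite index which is a direct product of two such products. Starting from $G$, which is the rigid stabilizer of the root, we obtain the groups $\Gamma_v$. This proves (1). It also proves (2), since every finite index in a $2$-group is a power of $2$.

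In case (3), a group commensurable with $G$ has a subgroup of finite index which embeds with finite index in $G\times G$. Intersecting with the two factors, we find a subgroup $\Delta_0\times\Delta_1$ of finite index with both $\Delta_i$ commensurable with $G$. Now iterate.
\end{proof}

We use the following conventions. Modules are left modules unless stated otherwise; over a group algebra we pass between left and right modules by $g\mapsto g^{-1}$. Upper indices are cohomological and lower indices are homological. The cocycle modules of a complex $X$ are $Z^i(X)$, and $M[-i]$ is the module $M$ placed in degree $i$. Tensor products of complexes are totalized by direct sums. We put $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. The outer tensor product of modules or complexes over two groups is written $\boxtimes$; it is a module or complex over the direct product.

\section{Orthogonal Classes and Balanced Pairs}

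This section contains three elementary facts about an arbitrary ring $R$. A class of modules is \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two.

\begin{lem}\label{lem:thick}
The classes $\mathcal U$ and $\mathcal V$ are thick, and both contain all modules of finite projective dimension and all modules of finite injective dimension. The class $\mathcal U$ is closed under products, and $\mathcal V$ is closed under direct sums. A Gorenstein projective module in $\mathcal U$ is projective, and a Gorenstein injective module in $\mathcal V$ is injective.
\end{lem}

\begin{proof}
For a totally acyclic complex $T$ of projective modules, the cohomology groups of $\Hom_R(T,M)$ are the groups $\Ext^1_R(Z^i(T),M)$. So $M\in\mathcal U$ if and only if $\Hom_R(T,M)$ is acyclic for all such $T$. It follows that $\mathcal U$ is thick, is closed under products, and contains the projective and the injective modules. If $Z^0(T)\in\mathcal U$, then $0\to Z^0(T)\to T^0\to Z^1(T)\to 0$ splits. The assertions on $\mathcal V$ are dual.
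\end{proof}

\begin{lem}\label{lem:balance}
If $(\mathcal X,\GInj)$ is a balanced pair for some $\mathcal X$, then $\mathcal V$ is closed under products. If $(\GProj,\mathcal Y)$ is a balanced pair for some $\mathcal Y$, then $\mathcal U$ is closed under direct sums.
\end{lem}

\begin{proof}
Given modules $W_i\in\mathcal V$, choose exact sequences $0\to W_i\to I_i\to W_i'\to 0$ with $I_i$ injective. Then $W_i'\in\mathcal V$, so these sequences stay exact under $\Hom_R(-,B)$ for $B\in\GInj$. The first condition in (\ref{eq:balance}) is stable under products, hence so is the second. Thus
$$0\longrightarrow \textstyle\prod W_i\longrightarrow \prod I_i\longrightarrow \prod W_i'\longrightarrow 0$$
stays exact under $\Hom_R(-,B)$. Since $\Ext^1_R(\prod I_i,B)=0$, we get $\prod W_i'\in\mathcal V$, and then $\prod W_i\in\mathcal V$ by thickness. The second statement is dual.
\end{proof}

\begin{lem}\label{lem:test}
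Let $T$ be an acyclic complex of projective right modules such that $T\otimes_RI$ is acyclic for every injective module $I$. Then $T^+$ is a totally acyclic complex of injective modules, and $T\otimes_RM$ is acyclic for every $M\in\mathcal V$.
\end{lem}

\begin{proof}
Both statements follow from the isomorphism $\Hom_R(M,T^+)\cong(T\otimes_RM)^+$.
\end{proof}

\section{Vanishing Complexes}

In this section and the next, $k$ is a nonzero commutative ring. We denote by $D$ the subring of $\mathbb Q$ obtained by inverting the integers which are invertible in $k$. Thus $D$ is a principal ideal domain and $k$ is a $D$-algebra. The products $\otimes$ and $\boxtimes$ are taken over $D$.

In a complex of free $D$-modules the coboundaries are free, so the cocycles are direct summands. In particular, an acyclic complex of free $D$-modules is contractible.

\begin{defn}
A \emph{vanishing complex} for a group $H$ is an acyclic complex
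$$X\colon\quad 0\longrightarrow X^0\longrightarrow X^1\longrightarrow X^2\longrightarrow\cdots$$
of projective $DH$-modules such that $H^0(D\otimes_{DH}X)\neq 0$.
\end{defn}

\begin{lem}\label{lem:F}
Thompson's group $F$ has a vanishing complex.
\end{lem}

\begin{proof}
Brown and Geoghegan proved that $F$ is of type ${\rm FP}_\infty$ over $\mathbb Z$ and that $H^n(F,\mathbb ZF)=0$ for all $n\geq 0$ (\cite{BG}). Let $P$ be a resolution of $\mathbb Z$ by finitely generated free $\mathbb ZF$-modules. Then $X=D\otimes_{\mathbb Z}\Hom_{\mathbb ZF}(P,\mathbb ZF)$ is acyclic, and $H^0(D\otimes_{DF}X)=H^0(F,D)=D$.
\end{proof}

Our aim is the corresponding statement for branching groups.

\begin{prop}\label{prop:vanishing}
A group which is branching over $k$ has a vanishing complex.
\end{prop}

We begin with the first two terms. For a group $\Delta$ with generators $s_1,\dots,s_r$, let $K(\Delta)$ be the complex
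$$D\Delta\longrightarrow (D\Delta)^r,\qquad a\longmapsto \big(a(s_1-1),\dots,a(s_r-1)\big),$$
in degrees $0$ and $1$, and let $C(\Delta)$ be its cokernel. The statements below hold for every choice of finite generating families.

\begin{lem}\label{lem:rays}
If $\Delta$ is infinite, the differential of $K(\Delta)$ has a $D$-linear retraction. The same holds for the map $a\mapsto((s_i-1)a)_i$.
\end{lem}

\begin{proof}
The differential is the coboundary map from finitely supported functions on the vertices of the Cayley graph to finitely supported functions on its edges. This graph is infinite, connected and locally finite. Exhaust its vertex set by finite sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$. For a vertex $x$, let $n(x)$ be the largest $n$ such that $x$ lies in an infinite component of the complement of $B_n$. By K\"onig's lemma, this component contains a ray $\rho_x$ starting at $x$.

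The complement of $B_n$ has finitely many components, so $n(x)\geq n$ for almost all $x$. Hence each edge lies on only finitely many of the rays $\rho_x$. For a finitely supported function $b$ on the edges, let $h(b)(x)$ be minus the oriented sum of $b$ along $\rho_x$. Then $h(b)$ is finitely supported, and $h$ is a retraction. The last statement follows by applying $g\mapsto g^{-1}$.
\end{proof}

\begin{lem}\label{lem:transpose}
Let $\Delta'\leq\Delta$ be finitely generated groups, with finite index invertible in $D$. Then $C(\Delta)$ is a direct summand of the direct sum of $\Ind_{\Delta'}^{\Delta}C(\Delta')$ and a finitely generated free module.
\end{lem}

\begin{proof}
The \emph{transpose} of a finitely presented module is the cokernel of the dual of a finite projective presentation. It is additive, and is unique up to finitely generated projective summands (\cite{AB}). Now $C(\Delta)$ is a transpose of the trivial right module $D$, and $\Ind_{\Delta'}^\Delta C(\Delta')$ is a transpose of $D[\Delta'\backslash\Delta]$. As the index is invertible, $D$ is a direct summand of $D[\Delta'\backslash\Delta]$.
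\end{proof}

Fix groups $\Gamma_v$ as in Definition \ref{defn:branching}. For $n\geq 0$ put
$$\Delta_{v,n}=\prod_{|w|=n}\Gamma_{vw}\ \leq\ \Gamma_v,$$
where $w$ runs over the words of length $n$. These subgroups decrease with $n$, their indices are invertible in $D$, and $\Delta_{v,n+1}=\Delta_{v0,n}\times\Delta_{v1,n}$. We write $\Ind$ for induction to $\Gamma_v$ and $(-)^{(\mathbb N)}$ for a countably infinite direct sum of copies. Define
$$K_v=\Big(D\Gamma_v[-1]\oplus\bigoplus_{n\geq 0}\Ind K(\Delta_{v,n})\Big)^{(\mathbb N)}.$$
This is a complex of free modules in degrees $0$ and $1$, with cokernel
$$M_v=\Big(D\Gamma_v\oplus\bigoplus_{n\geq 0}\Ind C(\Delta_{v,n})\Big)^{(\mathbb N)}.$$
By Lemma \ref{lem:rays}, $K_v$ is homotopy equivalent to $M_v[-1]$ over $D$. The next lemma is the reason for this choice of $M_v$.

\begin{lem}\label{lem:step}
For each $v$ there is an exact sequence of $D\Gamma_v$-modules
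$$0\longrightarrow M_v\longrightarrow Q_v\longrightarrow \Ind(M_{v0}\boxtimes M_{v1})\longrightarrow 0$$
with $Q_v$ free.
\end{lem}

\begin{proof}
The complex $U=\Ind(K_{v0}\boxtimes K_{v1})$ consists of free modules in degrees $0,1,2$. Its only cohomology is $H^2(U)=\Ind(M_{v0}\boxtimes M_{v1})$. Let $N$ be the cokernel of $U^0\to U^1$. We have an exact sequence
$$0\longrightarrow N\longrightarrow U^2\longrightarrow \Ind(M_{v0}\boxtimes M_{v1})\longrightarrow 0,$$
so it is enough to prove that $N\cong M_v$.

The first differential of $K(\Delta)\boxtimes K(\Delta')$ is the differential of $K(\Delta\times\Delta')$, formed with the union of the two generating families. The remaining summands of $U$ vanish in degree $0$, and they contribute free summands to $N$. Therefore
$$N\cong\Big(D\Gamma_v\oplus\bigoplus_{a,b\geq 0}\Ind C(\Delta_{v0,a}\times\Delta_{v1,b})\Big)^{(\mathbb N)}.$$
The group $\Delta_{v0,a}\times\Delta_{v1,b}$ contains $\Delta_{v,n}$ for $n>\max(a,b)$. Conversely, $\Delta_{v,n}$ contains $\Delta_{v0,n}\times\Delta_{v1,n}$. All these indices are invertible in $D$. By Lemma \ref{lem:transpose}, $N$ is a direct summand of $M_v^{(\mathbb N)}\cong M_v$, and $M_v$ is a direct summand of $N^{(\mathbb N)}\cong N$. Since $N\cong N\oplus N$ and $M_v\cong M_v\oplus M_v$, we conclude that $M_v\cong M_v\oplus N\cong N$.
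\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
We construct complexes $S_v$ of free $D\Gamma_v$-modules in degrees $\geq 0$, for all $v$ at once. Put
$$S_v^0=Q_v,\qquad S_v^{j+1}=\Ind(S_{v0}\boxtimes S_{v1})^j\quad (j\geq 0).$$
The differential $d^0$ of $S_v$ is the composite
$$Q_v\longrightarrow\Ind(M_{v0}\boxtimes M_{v1})\longrightarrow\Ind(Q_{v0}\boxtimes Q_{v1}).$$
Its differential $d^{j+1}$ is the differential of $\Ind(S_{v0}\boxtimes S_{v1})$ in degree $j$. Both $S_v^{j+1}$ and $d^{j+1}$ involve only terms and differentials of index at most $j$ in $S_{v0}$ and $S_{v1}$. So these formulas define first the terms and then the differentials, by induction on $j$.

The second arrow in $d^0$ is injective, because all modules involved are free over $D$. Hence ${\rm Ker}\, d^0=M_v$ for every $v$. Applied to $v0$ and $v1$, this gives $d^1d^0=0$ in $S_v$. The identities $d^{j+1}d^j=0$ follow by induction on $j$.

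We now prove, by induction on $m\geq 1$, that $H^j(S_v)=0$ for all $v$ and all $0<j<m$. The case $m=1$ is empty. Assume the statement for $m$. As a complex of $D$-modules, each $S_w$ is a direct sum $M_w\oplus S_w'$, where $S'_w$ consists of free modules and has no cohomology below degree $m$. By the K\"unneth formula, $S'_{v0}\otimes S'_{v1}$ has no cohomology below degree $2m-1$, and $2m-1\geq m$. Hence
$$H^0(S_{v0}\boxtimes S_{v1})=M_{v0}\boxtimes M_{v1},\qquad H^j(S_{v0}\boxtimes S_{v1})=0\quad(0<j<m).$$
The first equality gives $H^1(S_v)=0$. The second gives $H^{j+1}(S_v)=0$ for $0<j<m$. This completes the induction.

Thus $S_\emptyset$ is a coresolution of $M_\emptyset$. Splicing it with $K_\emptyset$, we get an acyclic complex
$$X\colon\quad 0\longrightarrow K_\emptyset^0\longrightarrow K_\emptyset^1\longrightarrow S_\emptyset^0\longrightarrow S_\emptyset^1\longrightarrow\cdots$$
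of free $D\Gamma$-modules. Its first differential is killed by $D\otimes_{D\Gamma}-$, so $H^0(D\otimes_{D\Gamma}X)\neq0$.
\end{proof}

\section{Proof of Theorem A}

A vanishing complex is never totally acyclic, since its first differential does not split. We repair this by tensoring with a second complex, one whose dual is acyclic. A comparable use of tensor factors which are contractible over the base ring appears in \cite{EO}.

\begin{prop}\label{prop:total}
Let $G$ contain a subgroup $L\times H$, where $H$ has a vanishing complex and $L=\bigoplus_{n\geq 1}L_n$ is a restricted direct product of infinite finitely generated groups. Put $R=kG$. Then there is a totally acyclic complex $T$ of projective $R$-modules such that
\begin{enumerate}
\item $I\otimes_RT$ is acyclic for every injective right module $I$;
\item $k\otimes_RT$ is not acyclic;
\item each $Z^i(T)$ is the union of a countable chain of submodules of finite projective dimension.
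\end{enumerate}
\end{prop}

\begin{proof}
Choose generators $s_1,\dots,s_r$ of $L_n$, where $r$ depends on $n$. Let $J_n$ be the complex $(DL_n)^r\to DL_n$, in degrees $-1$ and $0$, which sends the $i$-th basis element to $s_i-1$. Put
$$Y(m)=\Ind_{L_1\times\cdots\times L_m}^{L}(J_1\boxtimes\cdots\boxtimes J_m).$$
This is a bounded complex of finitely generated free $DL$-modules. The inclusion $DL_{m+1}\to J_{m+1}$ makes $Y(m)$ a degreewise split subcomplex of $Y(m+1)$. The union $Y$ is a complex of free modules in degrees $\leq0$.

Write $Y(m)^*=\Hom_{DL}(Y(m),DL)$. By Lemma \ref{lem:rays}, the restriction map $\Hom_{DL_n}(J_n,DL_n)\to DL_n$ is null-homotopic over $D$. Tensoring it with identity maps, we find that
\begin{equation}\label{eq:null}
Y(m+1)^*\longrightarrow Y(m)^*\quad\mbox{is null-homotopic over } D.
\end{equation}

Let $X$ be a vanishing complex for $H$. Put $\Phi=R\otimes_{D[L\times H]}-$, and set
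$$T=\Phi(Y\boxtimes X),\qquad T(m)=\Phi(Y(m)\boxtimes X).$$
On underlying abelian groups, $\Phi$ is a direct sum of copies of $k\otimes_D-$. So it sends complexes which are contractible over $D$ to acyclic complexes. Since $X$ is contractible over $D$, the complex $T$ is acyclic. Its terms are projective.

Let $V$ be a free $R$-module. Its restriction to $L\times H$ has the form $DL\boxtimes N$ for a $DH$-module $N$. Therefore
$$\Hom_R(T(m),V)\cong\Hom_{DH}(X,Y(m)^*\otimes N).$$
These complexes form a tower with inverse limit $\Hom_R(T,V)$. The transition maps are surjective, and they are null-homotopic by (\ref{eq:null}). The Milnor exact sequence shows that the limit is acyclic. Hence $T$ is totally acyclic.

For (1), each injective right module is a direct summand of some $V^+$ with $V$ free. We have
$$V^+\otimes_RT(m)\cong (Y(m)^*\otimes N)^+\otimes_{DH}X.$$
Again the transition maps are null-homotopic, so the direct limit $V^+\otimes_RT$ is acyclic.

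For (2), we use
$$k\otimes_RT\cong k\otimes(D\otimes_{DL}Y)\otimes(D\otimes_{DH}X).$$
The complex $D\otimes_{DL}Y$ has zero differential, and its term in degree $0$ is $D$. The nonzero free module $H^0(D\otimes_{DH}X)$, placed in degree $0$, is a direct summand of the complex $D\otimes_{DH}X$. So $k[0]$ is a direct summand of $k\otimes_RT$.

For (3), let $m\geq 1$ and let $\tau_mX$ be the subcomplex
$$0\longrightarrow X^0\longrightarrow\cdots\longrightarrow X^{m-1}\longrightarrow Z^m(X)\longrightarrow 0.$$
Over $D$ it is contractible, and it is a degreewise direct summand of $X$. Hence the complexes $T'(m)=\Phi(Y\boxtimes\tau_mX)$ form a chain of acyclic subcomplexes of $T$, with union $T$. The acyclic complex $\Phi(Y^l\boxtimes\tau_mX)$ shows that $\Phi(Y^l\boxtimes Z^m(X))$ has finite projective dimension. So every term of $T'(m)$ has finite projective dimension. Moreover, $T'(m)$ vanishes in degrees greater than $m$. By descending induction on $i$, each $Z^i(T'(m))$ has finite projective dimension. The union of these modules over $m$ is $Z^i(T)$.
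\end{proof}

\begin{proof}[Proof of Theorem A]
We first check the hypothesis of Proposition \ref{prop:total}. In the usual action of $F$ on $[0,1]$, the stabilizer of $1/2$ is isomorphic to $F\times F$. By iteration, $F$ contains $(\bigoplus_{n\geq1}F)\times F$, and Lemma \ref{lem:F} applies. For a branching group take $H=\Gamma_0$ and $L_n=\Gamma_{1^n0}$, and use Proposition \ref{prop:vanishing}.

Let $T$ be the resulting complex. If all its cocycle modules were flat, then $k\otimes_RT$ would be acyclic. So some $M=Z^i(T)$ is not flat. Write $M=\bigcup_mM_m$, where the $M_m$ form a chain of submodules of finite projective dimension. This proves (1).

There are exact sequences
\begin{gather*}
0\longrightarrow\textstyle\bigoplus_mM_m\longrightarrow\bigoplus_mM_m\longrightarrow M\longrightarrow0,\\
0\longrightarrow M^+\longrightarrow\textstyle\prod_mM_m^+\longrightarrow\prod_mM_m^+\longrightarrow0.
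\end{gather*}
The modules $M_m^+$ have finite injective dimension. By Lemma \ref{lem:thick}, all $M_m$ and $M_m^+$ lie in $\mathcal U\cap\mathcal V$, and hence $M\in\mathcal V$ and $M^+\in\mathcal U$. On the other hand, $M$ is Gorenstein projective and not projective, so $M\notin\mathcal U$. By Lemma \ref{lem:test}, $M^+$ is Gorenstein injective. It is not injective, since $M$ is not flat. So $M^+\notin\mathcal V$, and (2) follows.

By thickness, the same sequences show that $\bigoplus_mM_m\notin\mathcal U$ and $\prod_mM_m^+\notin\mathcal V$. Now (3) follows from Lemma \ref{lem:balance}.
\end{proof}

\section{Proof of Theorem B}

In this section $k$ is a field, and $\otimes$ and $\boxtimes$ are taken over $k$. Recall that the tensor product of a projective module with any module, with the diagonal action, is projective. The following argument is standard; compare \cite{GG,CK}.

\begin{lem}\label{lem:embed}
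If the trivial $kG$-module embeds in a module $A$ of finite projective dimension, then $kG$ is left-Gorenstein.
\end{lem}

\begin{proof}
Let $n$ be the projective dimension of $A$. Every module $M\otimes A$ has projective dimension at most $n$. An injective module $I$ is a direct summand of $I\otimes A$, so its projective dimension is finite. A projective module $P$ is a direct summand of $\Hom_k(A,P)$. The latter has injective dimension at most $n$, because $\Ext^j_{kG}(M,\Hom_k(A,P))\cong\Ext^j_{kG}(M\otimes A,P)$. The lemma follows.
\end{proof}

We now assume the hypotheses of Theorem B. Write $kC=k[t]/(t^p)$, so that $R=kH[t]/(t^p)$.

\begin{prop}\label{prop:products}
If $\mathcal V$ is closed under countable products, then $kH$ is left-Gorenstein.
\end{prop}

\begin{proof}
Let $\varepsilon\colon P\to k$ be a resolution by finitely generated free $kH$-modules. Let $\iota\colon k\to E$ be an embedding in an injective $kH$-module, and let $Q\to E$ be a projective resolution. We will lift $\iota$ to a chain map $P\to Q$ which vanishes in large degrees.

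\vskip 3pt

\emph{Step 1: a test complex.} Put $\tau_i=t$ for $i$ even and $\tau_i=t^{p-1}$ for $i$ odd. For an $R$-module $M$, consider the bicomplex with $\Hom_{kH}(P_j,M)$ in position $(i,j)$, for $i\in\mathbb Z$ and $j\geq0$. Its differentials are multiplication by $\tau_i$ and composition with the differential $\partial$ of $P$. Let $\mathcal T(M)$ be its total complex, formed with direct sums. Since each $P_j$ is finitely generated and free, $\mathcal T(R)$ is a complex of free right $R$-modules and $\mathcal T(M)\cong\mathcal T(R)\otimes_RM$.

For a $kH$-module $N$, the complex $\mathcal T(N\boxtimes kC)$ is the tensor product of $\Hom_{kH}(P,N)$ with the acyclic complex
$$\cdots\longrightarrow kC\xrightarrow{\ t\ }kC\xrightarrow{t^{p-1}}kC\longrightarrow\cdots.$$
Hence it is acyclic. The module $R$ has this form, and an injective $R$-module $I$ is a direct summand of $\Hom_{kH}(R,I)\cong I|_H\boxtimes kC$. By Lemma \ref{lem:test}, $\mathcal T(M)$ is acyclic for all $M\in\mathcal V$.

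\vskip 3pt

\emph{Step 2: a sequence of modules in $\mathcal V$.} We use the familiar expansion of a complex into a $p$-complex. Put $a_{-1}=0$. For $j\geq0$, put $a_j=a_{j-1}+p-1$ if $j$ is even, and $a_j=a_{j-1}+1$ if $j$ is odd. Given a complex $\cdots\to Z_1\to Z_0\to Z_{-1}\to0$ of $kH$-modules, set
$$\widetilde Z=\bigoplus_{a\geq0}\widetilde Z_a,\qquad \widetilde Z_0=Z_{-1},\qquad \widetilde Z_a=Z_j\quad(a_{j-1}<a\leq a_j).$$
Let $t$ kill $\widetilde Z_0$. For $a>0$, let it map $\widetilde Z_a$ to $\widetilde Z_{a-1}$ by the identity if the two terms come from the same $j$, and by the differential otherwise.

Two consecutive terms of $Z$ occupy $p$ degrees in total. Hence $t^p=0$, and $Z\mapsto\widetilde Z$ is an exact functor to $R$-modules. It sends a two-term complex $N\xrightarrow{=}N$ to $N\boxtimes kC$. Note that $\tau_{-1-j}=t^{a_j-a_{j-1}}$, and that this element acts from $\widetilde Z_{a_j}$ to $\widetilde Z_{a_{j-1}}$ as the differential $Z_j\to Z_{j-1}$.

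Let $\Omega_j$ be the $j$-th syzygy of $E$ in $Q$, with $\Omega_0=E$. For $m\geq 0$, let $W_m$ be the expansion of the exact complex
$$0\longrightarrow\Omega_{m+1}\longrightarrow Q_m\longrightarrow\cdots\longrightarrow Q_0\longrightarrow E\longrightarrow0,$$
where $E$ is in degree $-1$. This complex has a finite filtration with factors $\Omega_j\xrightarrow{=}\Omega_j$. So $W_m$ has a finite filtration with factors $\Omega_j\boxtimes kC$. The $R$-module $E\boxtimes kC$ is injective and the modules $Q_j\boxtimes kC$ are projective. By Lemma \ref{lem:thick}, all $\Omega_j\boxtimes kC$ lie in $\mathcal V$. Therefore $W_m\in\mathcal V$.

\vskip 3pt

\emph{Step 3: a bounded lifting.} By hypothesis, $W=\prod_mW_m$ lies in $\mathcal V$. So $\mathcal T(W)$ is acyclic. Let $z\colon P_0\to W$ be the map all of whose components are $\iota\varepsilon\colon P_0\to E\subseteq W_m$. Then $z\partial=0$ and $tz=0$. Thus $z$, placed in position $(0,0)$, is a cocycle, and hence a coboundary.

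The total complex was formed with direct sums. After adjusting signs, we therefore find an integer $r$ and maps $f_j\colon P_j\to W$, for $0\leq j\leq r$, such that
$$\tau_{-1}f_0=z,\qquad \tau_{-1-j}f_j=f_{j-1}\partial\quad(1\leq j\leq r),\qquad f_r\partial=0.$$
Fix $m\geq r$. Let $g_j\colon P_j\to Q_j$ be the component of $f_j$ in degree $a_j$ of the factor $W_m$. The equations become
$$\partial g_0=\iota\varepsilon,\qquad \partial g_j=g_{j-1}\partial\quad(1\leq j\leq r),\qquad g_r\partial=0.$$
Setting $g_j=0$ for $j>r$, we obtain a chain map $g\colon P\to Q$ which lifts $\iota$.

The chain map $E\otimes g\colon E\otimes P\to E\otimes Q$ is a map of projective resolutions. It lifts $E\otimes\iota\colon E\to E\otimes E$, which is a split monomorphism because $E$ is injective. Hence the induced map
$$\Ext^{r+1}_{kH}(E\otimes E,-)\longrightarrow\Ext^{r+1}_{kH}(E,-)$$
is surjective. It is also zero, as $g_{r+1}=0$. So $E$ has projective dimension at most $r$, and Lemma \ref{lem:embed} applies.
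\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (1). Then an injective $kH$-module $E$ containing $k$ has finite projective dimension. The trivial $R$-module embeds in $E\boxtimes kC$, so (2) follows from Lemma \ref{lem:embed}.

Over a left-Gorenstein ring, both $\mathcal U$ and $\mathcal V$ equal the class of modules of finite projective dimension, and $(\GProj,\GInj)$ is a balanced pair. See \cite[Theorem 6.9]{Bel} and \cite[Lemma 5.1 and Proposition 2.6]{Ch}. Thus (2) implies (3) and (4).

Each of (3) and (4) implies (5), by Lemma \ref{lem:thick} and Lemma \ref{lem:balance} respectively. Finally, (5) implies (1) by Proposition \ref{prop:products}.
\end{proof}

\section{Comparison with Kropholler's Hierarchy}

We finish by explaining how Theorem A fits with the positive results of \cite{ET,ER}. The class $\mathbf H\mathfrak F$ is the smallest class of groups which contains the finite groups, and which contains every group acting on a finite dimensional contractible complex with cell stabilizers in the class. A group is in $\LHF$ if its finitely generated subgroups are in $\mathbf H\mathfrak F$. The proof below is the usual induction over the hierarchy, as in \cite{Kr}.

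\begin{prop}
A group $H$ in $\LHF$ has no vanishing complex.
\end{prop}

\begin{proof}
After tensoring with $\mathbb Q$, a vanishing complex would give an acyclic complex $X$ of projective $\mathbb QH$-modules for which $\mathbb Q\otimes_{\mathbb QH}X$ is not acyclic. Call a subgroup $\Delta\leq H$ \emph{good} if $N\otimes_{\mathbb Q\Delta}X$ is acyclic for every right $\mathbb Q\Delta$-module $N$. Finite subgroups are good, and so are directed unions of good subgroups.

Suppose that $\Delta$ acts on a finite dimensional contractible complex with good stabilizers. Tensoring $N$ with the cellular chain complex gives a finite resolution of $N$ by direct sums of modules induced from good subgroups. Since the terms of $X$ are flat, $\Delta$ is good. It follows that $H$ is good, a contradiction.
\end{proof}

So the groups in Theorem A lie outside $\LHF$. For $F$ this is due to Kropholler (\cite{Kr}), and for the first Grigorchuk group to Gandini (\cite{Ga}).

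\begin{rem}
Our arguments leave two cases undecided. The invertibility in (B3) is used in Lemma \ref{lem:transpose}, so the first Grigorchuk group in characteristic $2$ is not covered. Also, the factor $C$ is essential to the proof of Theorem B. We do not know whether a virtually Gorenstein group algebra of an arbitrary group of type ${\rm FP}_\infty$ over a field must be left-Gorenstein.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} {\sc M. Auslander and M. Bridger}, \emph{Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).

\bibitem{BGS} {\sc L. Bartholdi, R.I. Grigorchuk and Z. \v{S}uni\'{k}}, \emph{Branch groups}, in: Handbook of Algebra, Vol. 3, North-Holland, Amsterdam, 2003, 989--1112.

\bibitem{Bel} {\sc A. Beligiannis}, \emph{The homological theory of contravariantly finite subcategories: Auslander-Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra {\bf 28} (2000), 4547--4596.

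\bibitem{BK} {\sc A. Beligiannis and H. Krause}, \emph{Thick subcategories and virtually Gorenstein algebras}, Illinois J. Math. {\bf 52} (2008), 551--562.

\bibitem{BR} {\sc A. Beligiannis and I. Reiten}, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. {\bf 188} (2007), no. 883.

\bibitem{BG} {\sc K.S. Brown and R. Geoghegan}, \emph{An infinite-dimensional torsion-free ${\rm FP}_\infty$ group}, Invent. Math. {\bf 77} (1984), 367--381.

\bibitem{Ch} {\sc X.-W. Chen}, \emph{Homotopy equivalences induced by balanced pairs}, J. Algebra {\bf 324} (2010), 2718--2731.

\bibitem{CK} {\sc J. Cornick and P.H. Kropholler}, \emph{Homological finiteness conditions for modules over group algebras}, J. London Math. Soc. {\bf 58} (1998), 49--62.

\bibitem{ER} {\sc I. Emmanouil and W. Ren}, \emph{Group class operations and homological conditions}, preprint, 2025.

\bibitem{ET} {\sc I. Emmanouil and O. Talelli}, \emph{Total acyclicity of complexes over group algebras}, preprint, 2025.

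\bibitem{EJ} {\sc E.E. Enochs and O.M.G. Jenda}, Relative Homological Algebra, de Gruyter Exp. Math. {\bf 30}, Walter de Gruyter, Berlin, 2000.

\bibitem{EIW} {\sc S. Estrada, A. Iacob and Y. Wang}, \emph{Balanced pairs of Cartan-Eilenberg complexes over virtually Gorenstein rings}, arXiv:2608.09979.

\bibitem{EO} \emph{Ext-orthogonality and Gorenstein modules}, preprint, arXiv:2612.42569.

\bibitem{Ga} {\sc G. Gandini}, \emph{Cohomological invariants and the classifying space for proper actions}, Groups Geom. Dyn. {\bf 6} (2012), 659--675.

\bibitem{GG} {\sc T.V. Gedrich and K.W. Gruenberg}, \emph{Complete cohomological functors on groups}, Topology Appl. {\bf 25} (1987), 203--223.

\bibitem{Kr} {\sc P.H. Kropholler}, \emph{On groups of type $({\rm FP})_\infty$}, J. Pure Appl. Algebra {\bf 90} (1993), 55--67.

\end{thebibliography}

\end{document}
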